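\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\W}{\mathcal{W}}

\title{Reduction of twisted $K$-classes and \\ the moment of an equivariant gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An equivariant gerbe on a Hamiltonian space reduces to a gerbe on the symplectic quotient, and its twisted $K$-classes reduce with it. We prove that Kirwan surjectivity holds for all pull-backs of a gerbe if and only if Gomi's obstruction $1$-form is exact on the zero sets of the generating vector fields. For circle actions we determine the rational image of the Kirwan map for an arbitrary gerbe. When the obstruction form has no zeros on the fixed set, at most half of the classes lift. We also show that twisted $K$-theory can change rank under a flop.
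\end{abstract}

\tableofcontents

\section{Introduction}

A gerbe on a manifold twists its $K$-theory, and the twisted classes are the charges of the D-branes in the corresponding background. If a compact Lie group $G$ acts freely on a manifold $Z$, then an equivariant gerbe $\tau$ on $Z$ reduces to a gerbe $\bar\tau$ on $Z/G$, and $K^\tau_G(Z) \cong K^{\bar\tau}(Z/G)$. Gomi \cite{Go} carried out the reduction for bundle gerbes with connection and curving. He found an obstruction $\beta_G$, which for compact $G$ is represented by a $\g^*$-valued $1$-form $E$.

\medskip

The free actions met in geometry usually sit inside actions with fixed points. Throughout this paper $G$ is compact and connected, and a \textit{Hamiltonian $G$-space} is a symplectic $G$-manifold $M$ with a proper equivariant moment map $\mu$. An equivariant gerbe $\tau$ on $M$ has a \textit{Kirwan map}
$$
\kappa : \ K^\tau_G(M) \longrightarrow K^\tau_G(\mu^{-1}(0)),
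$$
given by restriction. If the action on $\mu^{-1}(0)$ is free, the target is the twisted $K$-theory $K^{\bar\tau}(\bar M)$ of the symplectic quotient $\bar M = \mu^{-1}(0)/G$. In the absence of a gerbe, Harada and Landweber proved the following version of Kirwan's theorem \cite{Ki}.

\begin{ithm}[\cite{H-L}]
If $\tau$ is trivial, then $\kappa$ is surjective.
\end{ithm}

Harada and Selick \cite{H-S} extended this to loop group actions. Baird and Lin \cite{B-L} proved a version in twisted de Rham cohomology for Hamiltonian actions on generalized complex manifolds, where the $3$-form is tied to the geometry.

Our aim is to decide what happens for an arbitrary gerbe. Surjectivity turns out to be false in general, and its failure is governed by the form $E$.

\medskip

We begin with the obstruction. For $X \in \g$, let $M^X$ be the zero set of the vector field generated by $X$. The restriction of $\langle X | E \rangle$ to $M^X$ is closed. Up to a universal constant, its class
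$$
e_X(\tau) \in H^1(M^X, \R)
$$
depends only on the equivariant Dixmier--Douady class of $\tau$. We call it a \textit{moment class}. All moment classes vanish if $\beta_G = 0$ for some connection and curving, and also if $\tau$ is torsion.

\begin{ithm} \label{ithm:main}
For an equivariant gerbe $\tau$ on a $G$-manifold $B$, the following are equivalent.

(a) $e_X(\tau) = 0$ for all $X \in \g$.

(b) For every Hamiltonian $G$-space $M$ and every equivariant map $M \to B$, the Kirwan map of the pull-back of $\tau$ is split surjective.

(c) For every such $M \to B$ with free action on $\mu^{-1}(0)$, the Kirwan map is rationally surjective.
\end{ithm}

Next we fix a quotient and allow the moment classes to be non-zero. For the circle group $\T$ we can say exactly which classes lift. We write $R(\T) = \Z[t, t^{-1}]$ and $M_\pm = \{ \pm \mu \ge 0 \}$. The subscript $\Q$ means tensor product with $\Q$.

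\begin{ithm} \label{ithm:circle}
Let $M$ be a compact Hamiltonian $\T$-space with free action on $\mu^{-1}(0)$, and $\tau$ any equivariant gerbe on $M$. A class in $K^{\bar\tau}(\bar M)_\Q$ lies in the image of $\kappa_\Q$ if and only if it is orthogonal, under Poincar\'e duality, to the restrictions of all classes in $K^{-\tau}_\T(M_+)_\Q$ and $K^{-\tau}_\T(M_-)_\Q$ that are annihilated by a power of $t - 1$.
\end{ithm}

The failure can be large, and it can occur at all levels at once.

\begin{ithm} \label{ithm:half}
Let $M$ be a compact Hamiltonian $G$-space, and $T \subset G$ a maximal torus with Lie algebra $\tl$. Suppose that on each component of $M^T$ some class $e_X(\tau)$, $X \in \tl$, is represented by a closed $1$-form without zeros. Then $ab = 0$ in $K_G(M)_\Q$ for all $a \in K^\tau_G(M)$ and $b \in K^{-\tau}_G(M)$. If the action on $\mu^{-1}(0)$ is free, the rank of $\kappa$ is at most half the rank of $K^{\bar\tau}(\bar M)$.
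\end{ithm}

Finally we vary the level. We call a critical value $c$ of the moment map of a circle action \textit{crepant} if the weights at each fixed point in $\mu^{-1}(c)$ have sum zero. Standard flops arise by crossing such values.

\begin{ithm} \label{ithm:flop}
Let $M$ be a Hamiltonian $\T$-space, and $c_- < c_+$ regular values separated by a single critical value $c$, which is crepant.

(a) If the moment class of $\tau$ vanishes on $M^\T \cap \mu^{-1}(c)$, then
$$
K^\tau_\T(\mu^{-1}(c_-)) \cong K^\tau_\T(\mu^{-1}(c_+)).
$$

(b) The hypothesis in (a) cannot be dropped. There is an example in which the two quotients are smooth projective fourfolds related by a flop, and the two groups have ranks $20$ and $24$.
\end{ithm}

The positive results combine three known ideas. These are the Euler class argument of Atiyah and Bott \cite{A-B} as used in \cite{Ki,H-L}, the Mackey decomposition of Freed, Hopkins and Teleman \cite{FHT3}, and the grade restriction rule of Herbst, Hori and Page \cite{H-H-P}. The last was established for derived categories in \cite{B-F-K,HL}. What is new here is the role of the moment classes, the converse in Theorem \ref{ithm:main}, and Theorems \ref{ithm:circle}, \ref{ithm:half} and \ref{ithm:flop} (b).

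The answer is not complete. For groups other than the circle, we do not determine the image of $\kappa$ on a single quotient when the moment classes are non-zero.

\bigskip

The paper is arranged in the following way. Section \ref{sec:review} collects the facts that we quote. In Section \ref{sec:moment} we define the moment classes and relate them to weights. Section \ref{sec:reduction} contains the positive results, and Section \ref{sec:obstruction} treats non-zero moment classes. In Section \ref{sec:example} we give the flop and discuss the Chern--Simons gerbe.

\section{Review of twisted $K$-theory and Kirwan's stratification}
\label{sec:review}

\subsection{Twisted $K$-theory}

We use the same letter for a gerbe, its pull-backs and its Dixmier--Douady class. All $K$-groups are $\Z/2$-graded and have no support condition, and ``rank'' means total rank. We need the following standard properties \cite{A-S,FHT1}.

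\begin{list}{}{\parsep=0pt\topsep=4pt}
\item[(K1)] $K^\tau_G$ is an equivariant cohomology theory on spaces over the base of $\tau$. In particular it has Mayer--Vietoris sequences and the Milnor sequence of an increasing open cover. For a compact $G$-manifold, possibly with boundary, the groups are finitely generated over $R(G)$.

\item[(K2)] There are natural products $K^\tau_G \otimes K^\sigma_G \to K^{\tau+\sigma}_G$. Complex conjugation is a natural isomorphism $K^\tau_G \cong K^{-\tau}_G$, semilinear for the conjugation of $R(G)$.

\item[(K3)] $K^\tau_G(G \times_H C) \cong K^\tau_H(C)$, and $K^\tau_G(Z) \cong K^{\bar\tau}(Z/G)$ for free actions.

\item[(K4)] An equivariant complex vector bundle $N \to C$ has a Thom isomorphism $K^\tau_G(C) \cong K^\tau_G(N, N \setminus C)$. Its composite with the restriction to $C$ is multiplication by $\lambda(N) = \sum_i (-1)^i \Lambda^i N$.

\item[(K5)] On a compact oriented manifold $W$, the pairing $\int_W \mathrm{ch}(ab)$ between $K^\tau(W, \partial W)_\Q$ and $K^{-\tau}(W)_\Q$ is perfect.
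\end{list}

Let $\alpha$ be the generator of $H^1(S^1, \Z)$. Groups act trivially on the circle denoted by $S^1$.

\begin{lem} \label{lem:circle}
Let $L$ be an equivariant line bundle on a $G$-space $Y$, and let $\tau = \alpha \times c_1^G(L)$ on $S^1 \times Y$. There is a long exact sequence
$$
\cdots \to K^\tau_G(S^1 \times Y) \longrightarrow K_G(Y)
\stackrel{L - 1}{\longrightarrow} K_G(Y) \to \cdots,
$$
in which the first map is the restriction to $pt \times Y$.
\end{lem}

\begin{proof}
Cover $S^1$ by two arcs. A gerbe of class $\tau$ is obtained by gluing trivial gerbes, using the trivial line bundle over one component of the overlap and $L^{\pm 1}$ over the other. The sequence is the Mayer--Vietoris sequence of this cover. The sign of the exponent is immaterial because $L$ is invertible.
\end{proof}

\subsection{Kirwan's stratification}

We identify $\g^*$ with $\g$ by an invariant inner product. For $X \in \g$, let $S_X$ be the closure of $\exp \R X$, and $G_X$ its centralizer. The group $G_X$ is connected and contains the torus $S_X$ in its center.

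\begin{prop}[\cite{Ki,Le}] \label{prop:kirwan}
Let $M$ be a Hamiltonian $G$-space. There are a finite or infinite sequence $X_0 = 0, X_1, \ldots$ in $\g$ and an exhaustion $U_0 \subset U_1 \subset \cdots$ of $M$ by invariant open sets with the following properties. Put $C_i = M^{X_i} \cap \mu^{-1}(X_i)$, which is compact.

(a) $U_0$ equivariantly deformation retracts to $\mu^{-1}(0)$.

(b) For $i > 0$, the set $U_i \setminus U_{i-1}$ is a closed submanifold of $U_i$. It equivariantly deformation retracts to $G \cdot C_i \cong G \times_{G_{X_i}} C_i$.

(c) Over $C_i$, the normal bundle $N_i$ of this submanifold has no non-zero vector fixed by $S_{X_i}$.
\end{prop}

These submanifolds are the stable sets for the gradient flow of $|\mu|^2$. Their components may have different dimensions.

\section{Moment classes}
\label{sec:moment}

\subsection{Relation to the obstruction}

Let $\tau$ be an equivariant gerbe on a $G$-manifold $M$. Fix $X \in \g$, and put $S = S_X$ and $\hat S = \mathrm{Hom}(S, \T) = H^2(BS, \Z)$. For $\nu \in \hat S$ we define $\langle \nu, X \rangle \in \R$ by $\nu(\exp sX) = \exp(2\pi i s \langle \nu, X \rangle)$. As $S$ acts trivially on $M^X$, the K\"unneth formula gives
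\begin{equation} \label{eq:kunneth}
H^3_S(M^X, \Z) = H^3(M^X, \Z) \oplus H^1(M^X, \hat S).
\end{equation}

\begin{dfn}
The \textit{moment class} $e_X(\tau) \in H^1(M^X, \R)$ is the result of pairing the second component of $\tau$ in (\ref{eq:kunneth}) with $X$.
\end{dfn}

The moment classes are natural under equivariant maps. On $M^T$ they depend linearly on $X \in \tl$.

We recall the notation of \cite{Go}. Let $\tau$ be given by a strongly equivariant bundle gerbe $(\pi : Y \to M, P, s)$ with invariant connection $\nabla$ and invariant curving $f$. Let $\tilde\lambda$ be the moment of $(P, \nabla)$, and choose an equivariant function $\lambda$ on $Y$ with $\delta\lambda = \tilde\lambda$. The form $E$ is defined by
$$
2\pi i \, \langle X | \pi^* E \rangle = \langle X | d\lambda \rangle + \iota_{X^*} f.
$$
The obstruction $\beta_G$ vanishes precisely when $E = 0$ for some such $\lambda$.

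\begin{prop} \label{prop:E}
The restriction of $\langle X | E \rangle$ to $M^X$ is closed, and represents $e_X(\tau)$ up to a universal non-zero factor. In particular, $\beta_G = 0$ implies that all moment classes vanish.
\end{prop}

\begin{proof}
In the Cartan model, $(F(\nabla), \tilde\lambda)$ is the equivariant curvature of $P$, and $(f, \lambda)$ is an equivariant curving. Its equivariant differential descends to the equivariant $3$-curvature on $M$, which represents the real Dixmier--Douady class up to a constant \cite{Me,St}. By the definition of $E$, the part of polynomial degree one is a constant multiple of $E$.

For the trivial action of $S$ on $M^X$, the Cartan differential is $d$, and (\ref{eq:kunneth}) is the decomposition by polynomial degree. The proposition follows.
\end{proof}

\subsection{Weights}

We realize $\tau$ by an equivariant bundle of projective Hilbert spaces $\PP(H_x)$. For $x \in M^X$, the torus $S$ acts on $\PP(H_x)$. So a central extension $\tilde S_x$ of $S$ by $\T$ acts on $H_x$, and this extension is again a torus. Let $\Lambda_x$ be the set of characters of $\tilde S_x$ that are the identity on the central circle. These sets form a principal $\hat S$-covering $\Lambda \to M^X$, on which $G_X$ acts.

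\begin{lem} \label{lem:cover}
Up to sign, $\Lambda$ is classified by the second component of $\tau$ in (\ref{eq:kunneth}).
\end{lem}

\begin{proof}
We may pull back to a loop. Then $\tau = \alpha \times \nu$ for some $\nu \in \hat S$. This gerbe is glued from trivial ones by the character $\nu^{\pm 1}$, as in Lemma \ref{lem:circle}. So the monodromy of $\Lambda$ is multiplication by $\nu^{\pm 1}$.
\end{proof}

\begin{dfn}
A \textit{weight function} over $C \subset M^X$ is a locally constant map $w : \Lambda|_C \to \R$ such that $w(\chi\nu) = w(\chi) + \langle \nu, X \rangle$ for all $\nu \in \hat S$.
\end{dfn}

By Lemma \ref{lem:cover}, a weight function exists over $M^X$ if and only if $e_X(\tau) = 0$.

\begin{lem} \label{lem:weights}
Let $H$ be a closed connected subgroup with $S \subset H \subset G_X$, and $C \subset M^X$ a compact $H$-invariant set. A weight function over $C$ determines a decomposition
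$$
K^\tau_H(C) = \bigoplus_{r \in \R} K^\tau_H(C)_r .
$$
Tensoring with an $H$-vector bundle on which $X$ has weight $c$ maps the summand of weight $r$ into that of weight $r + c$.
\end{lem}

\begin{proof}
This is a coarse form of the Mackey decomposition of \cite{FHT3}. The function $w$ is $H$-invariant because $H$ is connected. Let $H_{x,r} \subset H_x$ be the closed sum of the eigenspaces of the characters $\chi \in \Lambda_x$ with $w(\chi) = r$. For each $r$ these spaces form an $H$-equivariant twisted Hilbert bundle over $C$.

A $K$-class is represented by an equivariant family of Fredholm operators, and such a family preserves each $H_{x,r}$. It has an equivariant parametrix whose remainders are compact and norm continuous. Since $C$ is compact, the remainders have norm less than $1/2$ on the sum of all but finitely many of the bundles $H_{x,r}$. The family is invertible there. The same applies to homotopies, which gives the decomposition. The last assertion is the defining property of $w$.
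\end{proof}

\section{Reduction}
\label{sec:reduction}

\subsection{Division by the Euler class}

We keep the notation of Lemma \ref{lem:weights}. Let $N \to C$ be a real $H$-vector bundle without non-zero $S$-fixed vectors. It has a unique invariant complex structure for which all weights of $X$ are positive, and we always use this structure. Let $\eta$ be the weight of $X$ on $\det N$.

After dividing $C$ into finitely many open and closed pieces, we may treat $\eta$ as a constant. For a real number $r_0$ we define the \textit{window}
$$
W(N) = \bigoplus_{r_0 \le r < r_0 + \eta} K^\tau_H(C)_r .
$$

\begin{lem} \label{lem:division}
Multiplication by $\lambda(N)$ is injective on $K^\tau_H(C)$, and
$$
K^\tau_H(C) = \lambda(N) K^\tau_H(C) \oplus W(N).
$$
\end{lem}

\begin{proof}
The case $N = 0$ is trivial. Otherwise let $c > 0$ be the least weight of $N$. The part of $\lambda(N)$ of weight $0$ is $1$, and the part of weight $\eta$ is the invertible class $\pm\det N$. All other weights lie in $[c, \eta - c]$.

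If $x \neq 0$ has lowest weight $p$ and highest weight $q$, then $\lambda(N)x$ has lowest weight $p$ and highest weight $q + \eta$. So $\lambda(N)x$ is non-zero and does not lie in $W(N)$.

We now work modulo multiples of $\lambda(N)$. A class of weight $r < r_0$ is congruent to a sum of classes with weights in $[r + c, r + \eta]$. A class of weight $r \ge r_0 + \eta$ is congruent to a sum with weights in $[r - \eta, r - c]$. Each step moves toward the window by at least $c$ and cannot pass over it. Finitely many steps therefore bring any class into $W(N)$.
\end{proof}

\begin{lem} \label{lem:step}
Suppose that $A' \to A \to A''$ is part of a long exact sequence of $\Z/2$-graded groups, with $A' = K^\tau_H(C)$. Let $\rho : A \to K^\tau_H(C)$ be a homomorphism whose composite with $A' \to A$ is multiplication by $\lambda(N)$. Then the sequence is short exact, and $\rho^{-1}(W(N)) \to A''$ is bijective.
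\end{lem}

\begin{proof}
By Lemma \ref{lem:division} the map $A' \to A$ is injective, so the sequence is short exact. The lifts of an element of $A''$ form a coset of $A'$. The map $\rho$ sends this coset bijectively onto a coset of $\lambda(N)K^\tau_H(C)$, which meets $W(N)$ exactly once.
\end{proof}

\subsection{The Kirwan map}

Let $M$ be a Hamiltonian $G$-space, with the notation of Proposition \ref{prop:kirwan}. Suppose that $e_{X_i}(\tau) = 0$ for all $i > 0$. We choose a weight function and a window on each $C_i$, and put
$$
\W = \{ a \in K^\tau_G(M) \ |\ a|_{C_i} \in W(N_i) \text{ for all } i > 0 \}.
$$

\begin{thm} \label{thm:window}
The Kirwan map restricts to an isomorphism from $\W$ to $K^\tau_G(\mu^{-1}(0))$.
\end{thm}

By the naturality of the moment classes, this proves that (a) implies (b) in Theorem \ref{ithm:main}.

\begin{proof}
The complex structure of $N_i|_{C_i}$ extends to $G \cdot C_i$ by equivariance. It then extends to the whole stratum by the retraction. Excision, (K4) and (K3) give
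$$
K^\tau_G(U_i, U_{i-1}) \cong K^\tau_{G_{X_i}}(C_i).
$$
Under this isomorphism, restriction to $C_i$ is multiplication by $\lambda(N_i)$. So Lemma \ref{lem:step} applies to the pair $(U_i, U_{i-1})$.

Let $\W_i \subset K^\tau_G(U_i)$ be defined by the window conditions on $C_1, \ldots, C_i$. The first $i - 1$ conditions involve only the restriction to $U_{i-1}$. Hence $K^\tau_G(U_i) \to K^\tau_G(U_{i-1})$ is surjective and $\W_i \to \W_{i-1}$ is bijective. By the Milnor sequence, $K^\tau_G(M) = \varprojlim K^\tau_G(U_i)$. Therefore
$$
\W = \varprojlim \W_i \cong \W_0 = K^\tau_G(U_0) \cong K^\tau_G(\mu^{-1}(0)),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:flop} (a)]
Put $V = \mu^{-1}([c_-, c_+])$, $Z_\pm = \mu^{-1}(c_\pm)$ and $C = V^\T$. The moment map is a Morse--Bott function. Let $N_+$ and $N_-$ be the positive and negative bundles of its Hessian along $C$. Up to equivariant homotopy, $V$ is obtained from $Z_\pm$ by attaching the disc bundle of $N_\pm$. So Lemma \ref{lem:step} applies to both pairs $(V, Z_\pm)$.

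Since $c$ is crepant, $N_+$ and $N_-$ have the same $\eta$. We may thus take $W(N_+) = W(N_-)$. The classes in $K^\tau_\T(V)$ whose restriction to $C$ lies in this window form a group that maps isomorphically onto both $K^\tau_\T(Z_+)$ and $K^\tau_\T(Z_-)$.
\end{proof}

We will also need the following well-known fact about untwisted $K$-theory.

\begin{cor} \label{cor:injective}
Let $M$ be a compact Hamiltonian space for a torus $T$. Let $V$ be $M$, or a regular sublevel set of a generic component of $\mu$. Then $K_T(V) \to K_T(V^T) = K(V^T) \otimes R(T)$ is injective.
\end{cor}

\begin{proof}
A generic component of $\mu$ is a Morse--Bott function with critical set $M^T$. We argue by induction over its critical values. A class that vanishes on the preceding sublevel set comes from $K_T(C)$, where $C$ is the new critical set. By Lemma \ref{lem:division} it is detected by its restriction to $C$.
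\end{proof}

\section{Obstruction}
\label{sec:obstruction}

\subsection{Proof of Theorem \ref{ithm:main}}

Clearly (b) implies (c), so it remains to show that (c) implies (a). Suppose that $e_X(\tau) \neq 0$. Then the second component of $\tau$ in (\ref{eq:kunneth}) takes a non-trivial value $\nu \in \hat S_X$ on some loop $\gamma : S^1 \to B^X$. Choose a circle subgroup $\T \subset S_X$ on which $\nu = t^m$ with $m \neq 0$. As a $\T$-equivariant gerbe, $\gamma^*\tau = \alpha \times c_1^\T(t^m)$.

Let $A = S^1 \times S^1 \times \C$, with $\T$ acting on $\C$ by scalars. For a suitable product symplectic form, the moment map is $\mu_A(y_1, y_2, z) = |z|^2 - 1$. Let $M$ be the symplectic quotient of $T^*G \times A$ by $\T$. If $\mathfrak m$ is the orthogonal complement of $\mathrm{Lie}\,\T$ in $\g$, then
$$
M = G \times_\T (\mathfrak m \times A), \qquad
\mu([g, \xi, p]) = \mathrm{Ad}_g(\xi + \mu_A(p)).
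$$
This moment map is proper. The action on its zero level is free, with quotient $\bar M = S^1 \times S^1$. We map $M$ to $B$ by $[g, \xi, y_1, y_2, z] \mapsto g \gamma(y_1)$.

By the \textit{virtual dimension} of a twisted class we mean the integer obtained by restricting its even part to a point and forgetting the action. It does not depend on the point, because $M$ is connected.

Let $a \in K^\tau_G(M)$. We restrict $a$ to the $\T$-fixed circle $\{ [1, 0, y_1, 1, 0] \}$ and apply Lemma \ref{lem:circle}. The value of $a$ at a point of this circle is an element of $R(\T)$ annihilated by $t^m - 1$, and so is zero. Hence every class in the image of $\kappa$ has virtual dimension zero.

On the other hand $H^3(\bar M, \Z) = 0$. So $\bar\tau$ is trivial, and $K^{\bar\tau}(\bar M)$ contains a class of virtual dimension one. Thus $\kappa$ is not rationally surjective. \qed

\subsection{Proof of Theorem \ref{ithm:circle}}

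Put $Z = \mu^{-1}(0)$. By the Mayer--Vietoris sequence, a class on $Z$ extends to $M$ if and only if it extends to both $M_+$ and $M_-$. Let $V$ be one of these halves. We consider the exact sequence
$$
\cdots \to A \stackrel{j}{\longrightarrow} B \stackrel{r}{\longrightarrow} D \longrightarrow A \to \cdots,
$$
where
$$
A = K^\tau_\T(V, Z)_\Q, \qquad B = K^\tau_\T(V)_\Q, \qquad D = K^{\bar\tau}(\bar M)_\Q .
$$
These are finitely generated modules over the principal ideal domain $\Q[t, t^{-1}]$. Let $A_1$ and $B_1$ be the submodules of elements annihilated by a power of $t - 1$. On $D$ the element $t$ acts as a line bundle on $\bar M$, so $t - 1$ is nilpotent there.

\begin{lem} \label{lem:torsion}
$\dim A_1 = \dim B_1$.
\end{lem}

\begin{proof}
Let $\T$ act on $S^{2n-1} \subset \C^n$ by scalars. Then $V_n = (V \times S^{2n-1})/\T$ is a compact oriented manifold with boundary. By (K3) and (K4), $\dim K^{\bar\tau}(V_n)_\Q$ is the sum of the dimensions of the kernel and the cokernel of $(1 - t)^n$ on $B$. For large $n$ this gives
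$$
\dim K^{\bar\tau}(V_n)_\Q = n \, \mathrm{rank}\, B + 2 \dim B_1 ,
$$
where the rank is taken over $\Q[t, t^{-1}]$. In the same way,
$$
\dim K^{\bar\tau}(V_n, \partial V_n)_\Q = n \, \mathrm{rank}\, A + 2 \dim A_1 .
$$
The left hand sides are equal by (K5) and conjugation. Since this holds for all large $n$, the constant terms on the right agree.
\end{proof}

The kernel of $j$ is a quotient of $D$, so it lies in $A_1$. Consequently $j^{-1}(B_1) = A_1$, and the kernel of $r|_{B_1}$ is $j(A_1)$. By Lemma \ref{lem:torsion},
\begin{equation} \label{eq:count}
\dim r(B_1) = \dim B_1 - \dim A_1 + \dim \ker j = \dim D - \dim r(B).
\end{equation}

Let $B_1' \subset K^{-\tau}_\T(V)_\Q$ be the conjugate of $B_1$. It consists of all classes annihilated by a power of $t - 1$, and $\dim r(B_1') = \dim r(B_1)$. For $b \in B$ and $b' \in B_1'$, the product $bb'$ is a torsion element of the $\Q[t, t^{-1}]$-module $K_\T(V)_\Q$. This module is torsion free by Corollary \ref{cor:injective}, so $bb' = 0$.

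Hence $r(B)$ is orthogonal to $r(B_1')$. By (\ref{eq:count}) and (K5), it is the whole orthogonal complement. Applying this to both halves proves the theorem. \qed

\subsection{Proof of Theorem \ref{ithm:half}}

\begin{lem} \label{lem:fibred}
Let $\T$ act trivially on a closed manifold $C$. If the moment class of $\tau$ is represented by a closed $1$-form without zeros, then $K^\tau_\T(C)$ is a torsion $R(\T)$-module.
\end{lem}

\begin{proof}
We normalize $X$ by $\langle t, X \rangle = 1$. Then the moment class is integral, so the form is the differential of a submersion $p : C \to \R/\Z$. Put $F = p^{-1}(0)$. Cutting $C$ along $F$ gives $F \times [0, 1]$, and the Mayer--Vietoris sequence takes the form
$$
\cdots \to K^\tau_\T(C) \longrightarrow K^\tau_\T(F)
\stackrel{\varphi - 1}{\longrightarrow} K^\tau_\T(F) \to \cdots .
$$
Here $\varphi$ is the $R(\T)$-linear automorphism that transports a class from one end of $F \times [0, 1]$ to the other.

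By Lemma \ref{lem:cover}, $\Lambda$ is the pull-back of $\R \to \R/\Z$ under $\pm p$. So there is a weight function over $F \times [0, 1]$ whose restrictions to the two copies of $F$ differ by $\pm 1$. Thus $\varphi$ shifts all weights by the same amount $\pm 1$, and $\varphi - 1$ is injective. An injective endomorphism of a finitely generated module over a domain has torsion cokernel. This cokernel is $K^\tau_\T(C)$.
\end{proof}

Let $C$ be a component of $M^T$. Consider the elements $X \in \tl$ for which $e_X(\tau)|_C$ has a closed representative without zeros. They form an open cone, which is non-empty by hypothesis. We write
$$
(ab)|_C = \sum_{\nu \in \hat T} c_\nu \otimes \nu \ \in \ K(C)_\Q \otimes R(T).
$$
The sum is finite. We can therefore choose a circle $\T \subset T$ that is generated by an element of the cone and on which the characters in the sum remain distinct.

By Lemma \ref{lem:fibred}, the image of $a$ in $K^\tau_\T(C)$ is $R(\T)$-torsion. So is the image of $ab$ in the torsion free module $K(C)_\Q \otimes R(\T)$. That image is thus zero, and all $c_\nu$ vanish.

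The restriction $K_G(M) \to K_T(M)$ is injective \cite{At}. The restriction $K_T(M) \to K_T(M^T)$ is injective by Corollary \ref{cor:injective}. Hence $ab = 0$ in $K_G(M)_\Q$.

If the action on $\mu^{-1}(0)$ is free, it follows that the images of the Kirwan maps for $\tau$ and $-\tau$ are orthogonal under the perfect pairing (K5). By conjugation they have the same rank. So this rank is at most half that of $K^{\bar\tau}(\bar M)$. \qed

\section{Example}
\label{sec:example}

\subsection{A flop}

We prove Theorem \ref{ithm:flop} (b). Let $M_0 = (\PP^1)^4$, with $\T$ rotating all four factors. We choose the areas so that the moment maps of the factors have images $[0, l_i]$, where $(l_1, l_2, l_3, l_4) = (2, 2, 3, 3)$. The fixed points are indexed by the subsets $I \subset \{1, 2, 3, 4\}$. The point $I$ has moment $l_I = \sum_{i \in I} l_i$ and Morse index $2|I|$. Away from these points the action is free.

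Put $c_- = 7/2$ and $c_+ = 9/2$. The only fixed point between these levels is $I = \{1, 2\}$. Its weights are $(-1, -1, 1, 1)$, so the critical value $4$ is crepant. Let $Z_\pm$ be the level sets and $Y_\pm = Z_\pm/\T$. Then $Y_-$ is $\PP^3$ blown up at the four coordinate points. The projective threefold $Y_+$ is its flop in the line through two of these points.

Now let $J = S^1 \times S^1$ be an elliptic curve with the trivial action. We put
$$
M = J \times M_0, \qquad \tau = \alpha \times c_1^\T(t),
$$
where $\alpha$ comes from the first circle of $J$. This is an equivariant structure on the trivial gerbe. Its moment class is $\alpha$ on every fixed component. The quotients $J \times Y_\pm$ are smooth projective fourfolds related by a flop. The reduced gerbes are $\alpha \times h_\pm$, where $h_\pm = c_1(L_\pm)$ and $L_\pm \to Y_\pm$ is the line bundle induced by $t$.

\begin{prop}
The group $K^{\bar\tau}(J \times Y_-)$ has rank $20$, and $K^{\bar\tau}(J \times Y_+)$ has rank $24$.
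\end{prop}

\begin{proof}
We drop the subscripts $\pm$. Let $n$ be the dimension of the kernel of multiplication by $h$ on $H^*(Y, \Q)$. Since $\mathrm{ch}(L) - 1$ is $h$ times a unit, the kernel and the cokernel of $L - 1$ on $K(S^1 \times Y)_\Q$ both have dimension $2n$. By Lemma \ref{lem:circle}, $K^{\bar\tau}(J \times Y)$ has rank $4n$. By the Gysin sequence, the total Betti number of $Z$ is $2n$.

To compute $n$, let $V = \{ \mu \le c \} \subset M_0$, so that $\partial V = Z$. For a subset $I$, let $P_I$ be the product of the spheres indexed by $I$ and the minimum points of the other spheres. If $l_I < c$, then $P_I \subset V$. These submanifolds are homologically independent in $M_0$, and there is one for each critical point in $V$. So they form a basis of $H_*(V, \Q)$.

The intersection number of $P_I$ and $P_{I'}$ vanishes unless $I'$ is the complement of $I$. In that case $l_I + l_{I'} = 10 > 2c$, so they do not both belong to the basis. The intersection form of $V$ is therefore zero, which means that $H_*(V, \Q) \to H_*(V, Z; \Q)$ is zero. By Lefschetz duality, the total Betti number of $Z$ is twice that of $V$.

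Thus $n$ is the number of subsets with $l_I < c$. This number is $5$ for $c_-$ and $6$ for $c_+$.
\end{proof}

Theorem \ref{ithm:half} also applies to $M$. At every regular level, at most half of the twisted $K$-classes of the quotient come from $M$.

\subsection{The Chern--Simons gerbe}

Let $G = SU(2)$. In \cite{Go}, the Chern--Simons bundle gerbe of level $k$ over the space of connections on the circle is reduced by the based gauge group. The result is a gerbe $\tau_k$ on $G$, equivariant under conjugation. Its form $\langle X | E \rangle$ is a non-zero constant times $k \, \mathrm{Tr}((\theta + \bar\theta) X)$, where $\theta$ and $\bar\theta$ are the two Maurer--Cartan forms.

For non-zero $X \in \tl$, the set $G^X$ is the maximal torus $T$. If $k \neq 0$, the form restricts to a non-zero invariant $1$-form on $T$. By Proposition \ref{prop:E} and Theorem \ref{ithm:main}, Kirwan surjectivity fails for some pull-back of $\tau_k$ at every level $k \neq 0$.

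Flat connections give compact examples. Let $\Sigma$ be a closed oriented surface, $J = \mathrm{Hom}(\pi_1(\Sigma), T)$ its Jacobian, and $\gamma$ a loop in $\Sigma$. For a compact Hamiltonian $G$-space $N$ we put $M = J \times G/T \times N$. The holonomy along $\gamma$ defines an equivariant map
$$
\Phi : \ M \longrightarrow G, \qquad \Phi(\rho, gT, x) = g \rho(\gamma) g^{-1}.
$$

If $\gamma$ is homologous to zero, then $\Phi$ is constant and the Kirwan map of $\Phi^*\tau_k$ is surjective. Otherwise $\Phi$ restricts on each component of $M^T$ to the submersion $\rho \mapsto \rho(\gamma)^{\pm 1}$ onto $T$. For $k \neq 0$, Theorem \ref{ithm:half} then shows that every product of a class of level $k$ and a class of level $-k$ on $M$ vanishes rationally.

\end{document}
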